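\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\fro}{\mathfrak{o}}
\newcommand{\fsl}{\mathfrak{fsl}}
\newcommand{\fsu}{\mathfrak{fsu}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CF}[2]{\mathfrak{F}^{\mathrm{gr}}_{#2}(#1)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
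\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finitary simple Lie algebras and their gradings]{Finitary simple Lie algebras and their group gradings over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Keywords:} finitary Lie algebra, grading, graded division algebra, involution, small characteristic}
\thanks{{\em 2020 Mathematics Subject Classification:} Primary 17B70; Secondary 16W10, 16W50, 17B50, 17B65.}

\begin{abstract}
Over an arbitrary field, of any characteristic, we determine up to isomorphism all infinite-dimensional finitary simple Lie algebras and all group gradings on them. More generally, we classify the infinite-dimensional finitary Lie algebras that are graded simple with respect to an abelian group.
\end{abstract}

\maketitle

%----------------------------------------------------------------------
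\section{Introduction}

The paper \cite{BBK} of Bahturin, Bre\v{s}ar and Kochetov deals with gradings on simple Lie algebras that are {\em finitary}, that is, have a faithful representation by operators of finite rank. (Here and below, finitary Lie algebras are assumed to be infinite-dimensional.) Its Theorems 5.2 and 5.4 classify the abelian group gradings on such an algebra $\cL$ under three hypotheses: the ground field $\FF$ is algebraically closed, its characteristic is not $2$, and $\cL$ is special linear, orthogonal or symplectic.

The third hypothesis is connected with the classification of the algebras themselves. This is due to Baranov \cite{Bar} in characteristic $0$, and to Baranov and Strade \cite{BaSt} over algebraically closed fields of characteristic greater than $3$. Structure theorems for wider classes of locally finite simple Lie algebras appear in \cite{BBZ,Hen}, and these also exclude small characteristics. We know of no classification of finitary simple Lie algebras in characteristic $2$ or $3$. As for the first two hypotheses, the progress known to us concerns finite dimension. Gradings on forms of classical Lie algebras, in characteristic different from $2$ and especially over real closed fields, are treated in \cite{BKR,EKR}. Gradings modulo $2$ on several series in characteristic $2$ are found in \cite{KL}.

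In this paper we remove all three hypotheses, and we also weaken simplicity to graded simplicity. Let $\FF$ be any field and $G$ any abelian group. Our main result, Theorem \ref{main}, says that the finitary graded simple Lie algebras are exactly
\[
\fsl(\cD,V,W)\qquad\text{and}\qquad\fsu(\cD,V,B).
\]
Here $\cD$ is a finite-dimensional graded division algebra, $V$ is a graded $\cD$-module of infinite rank, $W$ is a total graded subspace of its dual, and $B$ is a nondegenerate homogeneous Hermitian or skew-Hermitian form. The theorem also decides which of these algebras are simple and which are isomorphic. For trivial $G$, it extends the classification of simple algebras in \cite{Bar,BaSt} to all fields; neither of those papers is used in the proof.

Over a general field, the parameters are $\cD$ and a family of ungraded dual pairs and forms over the division algebra $\cD_e$. We do not list these objects for every field. In countable dimension over an algebraically closed field, the answer is combinatorial. In characteristic $2$ there turn out to be five simple algebras rather than three, and Corollary \ref{countable2} lists all their gradings. Real closed and finite fields are discussed in Remark \ref{realfinite}.

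In Section \ref{sAssoc}, we describe the relevant graded associative algebras with involution. This part is close to known work: it rests on the graded version of Jacobson's theory \cite[Chapter IV]{JSR} developed in \cite{BBK}. The use of involution simple algebras to treat all series at once, and the normalization of the forms, follow \cite{BBZ,BKR,EKR}.

Section \ref{sSkew} contains the new argument. If $x_1,\ldots,x_n$ are skew-symmetric operators of finite rank and $a=x_1\cdots x_n$, then $\ad x_1\cdots\ad x_n$ differs from the map $y\mapsto ay+ya^*$ by a map of finite rank. We draw two conclusions from this. First, a Lie algebra of skew-symmetric elements that generates one of our associative algebras contains the corresponding classical Lie algebra (Theorem \ref{generation}). Second, the associative algebra is the multiplication algebra of that Lie algebra modulo operators of finite rank (Theorem \ref{envelope}). The second description is intrinsic, so gradings and isomorphisms pass to the associative algebra directly. It replaces the functional identities used in \cite{BBK}. A different link between finitary Lie algebras and operators of finite rank acting on them, in characteristic $0$, can be found in \cite{BFL}.

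In Section \ref{sLie}, we combine these results to obtain the classification, and then specialize it.

%----------------------------------------------------------------------
\section{Generalities on graded algebras}\label{sGen}

Unless stated otherwise, $\FF$ is an arbitrary field and $G$ is an abelian group with identity element $e$. For simple Lie algebras, commutativity of $G$ is no restriction, since the support of any group grading generates an abelian group \cite[Proposition 1.12]{EK}. Dimension refers to $\FF$, and a product of subspaces means the span of the products of their elements. Involutions are $\FF$-linear and, on graded algebras, preserve degrees. If $p$ is an idempotent, $1-p$ is taken in the unital hull.

A graded algebra is {\em graded simple} if its product is nonzero and it has no proper nonzero graded ideals. A {\em graded division algebra} is a unital graded associative algebra in which every nonzero homogeneous element is invertible. Graded modules over such an algebra $\cD$ have homogeneous bases.

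Let $V$ be a graded right $\cD$-module. Its graded dual is the left $\cD$-module spanned by the homogeneous $\cD$-linear maps $V\to\cD$. A graded submodule $W$ of the graded dual is {\em total} if it separates the points of $V$. For such $W$, we write $\CF{V}{W}$ for the span of the operators $v\otimes w\colon u\mapsto v\,w(u)$, with $v\in V$ and $w\in W$. Its opposite algebra corresponds to the triple $(\cD^{\op},W,V)$.

We write $(\cD,V,W)\sim(\cD',V',W')$ if there are an isomorphism of graded algebras $\psi_0\colon\cD\to\cD'$ and a $\psi_0$-semilinear bijection $\psi_1\colon V\to V'$, homogeneous of some degree $g\in G$, such that $W'=\psi_0\circ W\circ\psi_1^{-1}$.

Suppose $\cD$ has an involution $d\mapsto\bar d$ and $\delta\in\{\pm1\}$. A {\em $\delta$-Hermitian form of degree $g_0$} is a biadditive map $B\colon V\times V\to\cD$ such that
\[
B(ud,vd')=\bar d\,B(u,v)\,d',\qquad B(v,u)=\delta\,\overline{B(u,v)},\qquad B(V_a,V_b)\subset\cD_{g_0ab}.
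\]
Put $f_u=B(u,\cdot)$. If $B$ is nondegenerate, then $W=\{f_u\mid u\in V\}$ is total. Taking adjoints with respect to $B$ then gives the involution $(v\otimes f_u)^*=\delta\,u\otimes f_v$ of $\CF{V}{W}$.

We will use the following known facts. References to \cite{BBK} follow the numbering of the arXiv version.
\begin{enumerate}
\item[(F1)] \cite[Theorem 3.3 and its proof]. The algebra $\CF{V}{W}$ is graded simple if $V\ne0$. Conversely, a minimal graded left ideal of a graded simple associative algebra $\cR$ has the form $\cR\ve$, where $\ve\in\cR_e$ is an idempotent. Then $\ve\cR\ve$ is a graded division algebra, and left multiplication identifies $\cR$ with $\CF{\cR\ve}{\ve\cR}$, the pairing being the product of $\cR$.
\item[(F2)] \cite[Corollary 3.9]. Each finite subset of $\CF{V}{W}$ lies in a graded subalgebra isomorphic to a matrix algebra over $\cD$.
\item[(F3)] \cite[Theorem 3.6]. The isomorphisms of graded algebras $\CF{V}{W}\to\CF{V'}{W'}$ are the maps $r\mapsto\psi_1r\psi_1^{-1}$, with $(\psi_0,\psi_1)$ as in the definition of $\sim$.
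\item[(F4)] \cite[Theorem 3.16]. Suppose two nondegenerate forms on $V$ as above, possibly for different involutions of $\cD$, define the same $W$ and the same involution of $\CF{V}{W}$. Then they differ by a nonzero homogeneous left factor from $\cD$.
\item[(F5)] \cite[Chapter II, \S2]{JLie}. A finite-dimensional associative algebra is nilpotent if it is generated by a set of nilpotent elements that is closed under commutators.
\end{enumerate}

%----------------------------------------------------------------------
\section{Graded algebras of finite rank operators with involution}\label{sAssoc}

\begin{df}
A $G$-graded associative algebra $\cE$ with involution $*$ is {\em admissible} if it is infinite-dimensional, $\cE^2\ne0$, it has no proper nonzero $*$-invariant graded ideals, and
\begin{equation}\label{fin}
\dim a\cE b<\infty\quad\text{for all}\quad a,b\in\cE.
\end{equation}
\end{df}

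The subalgebra generated by $a_1,\ldots,a_n$ lies in $\sum_i\FF a_i+\sum_{i,j}(\FF a_ia_j+a_i\cE a_j)$, so an admissible algebra is locally finite. Also, $\cE^2=\cE$. Hence the $*$-invariant graded ideal $\{a\mid\cE a\cE=0\}$ is zero, and therefore
\begin{equation}\label{full}
\cE a\cE+\cE a^*\cE=\cE\quad\text{for every nonzero homogeneous}\quad a\in\cE.
\end{equation}

\begin{lemma}\label{fitting}
Let $\cE$ be admissible, and let $\cL$ be a graded Lie subalgebra of $\cE$ that generates $\cE$ as an associative algebra. Then there are a homogeneous $x\in\cL$ and a nonzero idempotent $p\in\cE_e$, which is a polynomial in $x^2$, such that $xp$ is invertible in $p\cE p$ and $x(1-p)$ is nilpotent.
\end{lemma}

\begin{proof}
Take a homogeneous $a\ne0$. By \eqref{full}, finitely many homogeneous elements of $\cL$ generate a subalgebra $\cB$ such that $a$ and $a^*$ lie both in $\cB$ and in $\cB a\cB+\cB a^*\cB$. Then $a,a^*\in\cB^n$ for all $n$, so the finite-dimensional algebra $\cB$ is not nilpotent. Applying (F5) to the homogeneous elements of $\cL\cap\cB$, we find one, say $x$, that is not nilpotent.

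Since $x$ is algebraic, its degree has finite order $m$. Put $y=x^{2m}\in\cE_e$. For large $N$, the algebra $y^N\FF[y]$ is nonzero and has an identity element $p$. This $p$ has the required properties.
\end{proof}

\subsection{A structure theorem}

Let $\cD$ be a finite-dimensional graded division algebra and $V$ a graded right $\cD$-module of infinite rank.
\begin{itemize}
\item If $W$ is a total graded submodule of the graded dual, we call $(\cD,V,W)$ a {\em linear datum}. We let $\cE(\cD,V,W)=\cR\times\cR^{\op}$, where $\cR=\CF{V}{W}$, with the exchange involution.
\item If $\cD$ has an involution and $B$ is a nondegenerate $\delta$-Hermitian form on $V$ of some degree $g_0$, we call $(\cD,V,B)$ a {\em Hermitian datum}. We let $\cE(\cD,V,B)$ be the span of all $v\otimes f_u$, with the adjoint involution.
\end{itemize}

\begin{theorem}\label{structure}
Up to isomorphism, the admissible algebras are precisely the algebras $\cE(\cD,V,W)$ and $\cE(\cD,V,B)$.
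\end{theorem}

\begin{proof}
These algebras are admissible by (F1) and the inclusion
\[
(v\otimes w)\,\CF{V}{W}\,(v'\otimes w')\subset v\cD\otimes w'.
\]

Conversely, let $\cE$ be admissible. If $\cE$ has a proper nonzero graded ideal $\cR$, then $\cE=\cR\oplus\cR^*\cong\cR\times\cR^{\op}$ and $\cR$ is graded simple. Otherwise put $\cR=\cE$. In both cases, Lemma \ref{fitting} with $\cL=\cE$ shows that $\cR_e$ contains an idempotent $p\ne0$.

We have $\cR p\cR=\cR$, and the right annihilator of $\cR$ is zero. Thus $pI\ne0$ for every nonzero left ideal $I$ of $\cR$. Among the nonzero graded left ideals $I\subset\cR p$, choose one for which the dimension of $pI\subset p\cR p$ is least. Any nonzero graded left ideal $I'\subset\cR pI$ satisfies $pI'=pI$ and so equals $\cR pI$. Thus $\cR$ has a minimal graded left ideal. By (F1), $\cR=\CF{V}{W}$ with $V=\cR\ve$, $W=\ve\cR$ and $\cD=\ve\cR\ve$. By \eqref{fin}, $\cD$ is finite-dimensional, so $V$ has infinite rank. This settles the case $\cR\ne\cE$.

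Suppose $\cR=\cE$. The graded subspace $\ve^*\cE\ve$ is nonzero and $*$-invariant. It contains a homogeneous $s\ne0$ with $s^*=\delta s$, $\delta=\pm1$: given a homogeneous $a\neq0$ in it, take $a+a^*$ if this is nonzero, and $a$ otherwise. The graded right ideal $\ve^*\cE=(\cE\ve)^*$ is minimal, so $\ve^*\cE=s\cE=sW$ and $\ve^*\cE\ve=s\cD$. The map $d\mapsto sd$ is injective on $\cD$, so we can define $\bar d\in\cD$ and $B(u,v)\in\cD$ by
\[
d^*s=s\bar d,\qquad u^*v=sB(u,v)\qquad(d\in\cD,\ u,v\in V).
\]
These equations and their images under $*$ show that $d\mapsto\bar d$ is an involution, that $B$ is $\delta$-Hermitian of degree $(\deg s)^{-1}$, and that $B(ru,v)=B(u,r^*v)$ for $r\in\cE$. If $u^*=sw$ with $w\in W$, then $f_u=w$. Hence $\{f_u\mid u\in V\}=W$, the form $B$ is nondegenerate, and $\cE=\cE(\cD,V,B)$.
\end{proof}

By a {\em projection} we mean a nonzero element $p\in\cE_e$ with $p=p^2=p^*$.

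\begin{lemma}\label{projections}
Let $\cE$ be admissible.
\begin{enumerate}
\item[(a)] Every finite subset of $\cE$ lies in $p\cE p$ for some projection $p$.
\item[(b)] If $p$ is a projection, then $\cE p\cE=\cE$, and $(1-p)\cE(1-p)$ contains infinitely many mutually orthogonal projections.
\end{enumerate}
\end{lemma}

\begin{proof}
For a linear datum, (a) follows from (F2). For a Hermitian datum, let $V_0$ be a nonzero graded submodule of finite rank. If the radical of $B$ on $V_0$ contains a homogeneous $u\ne0$, adjoin to $V_0$ a homogeneous $v$ with $B(u,v)\ne0$. The new radical is contained in the old one and omits $u$. After finitely many steps we reach a nondegenerate graded submodule $V_1\supset V_0$ of finite rank. Take homogeneous bases $\{v_i\}$ and $\{v^i\}$ of $V_1$ such that the matrix $(B(v^i,v_j))$ is the identity. Then $p=\sum_i v_i\otimes f_{v^i}$ is the orthogonal projection onto $V_1$, and $v\otimes f_u\in p\cE p$ for all $u,v\in V_0$. This proves (a).

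The first claim in (b) is a case of \eqref{full}. Since $p\cE p$ is finite-dimensional, (a) gives projections $p=p_0,p_1,p_2,\ldots$ with $p_i\cE p_i\subsetneq p_{i+1}\cE p_{i+1}$. The differences $p_{i+1}-p_i$ are as required.
\end{proof}

\begin{lemma}\label{ungraded}
The algebra $\cE(\cD,V,W)$ remains admissible when the grading is forgotten if and only if $\cD$ is simple. The same holds for $\cE(\cD,V,B)$ if and only if $\cD$ has no proper nonzero ideal invariant under its involution.
\end{lemma}

\begin{proof}
Let $I$ be an ideal of $\cR=\CF{V}{W}$, and let $J\subset\cD$ be the span of all $w(rv)$ with $w\in W$, $r\in I$, $v\in V$. By (F2), $I=\cR I\cR=VJ\otimes W$. Conversely, every ideal $J$ of $\cD$ is recovered in this way from $VJ\otimes W$. So the ideals of $\cR$ correspond bijectively to those of $\cD$. In the Hermitian case, $I^*$ corresponds to $\bar J$. Both claims follow.
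\end{proof}

\subsection{Isomorphisms}

\begin{df}\label{similar}
For Hermitian data, we write $(\cD,V,B)\sim(\cD',V',B')$ if there are an isomorphism of graded algebras $\psi_0\colon\cD\to\cD'$, a $\psi_0$-semilinear bijection $\psi_1\colon V\to V'$ homogeneous of some degree $g$, and a nonzero homogeneous $c\in\cD'$ such that
\begin{equation}\label{sim}
B'(\psi_1u,\psi_1v)=c\,\psi_0(B(u,v))\quad\text{for all}\quad u,v\in V.
\end{equation}
\end{df}

\begin{proposition}\label{isoassoc}
As graded algebras with involution:
\begin{enumerate}
\item[(a)] no $\cE(\cD,V,W)$ is isomorphic to any $\cE(\cD',V',B')$;
\item[(b)] $\cE(\cD,V,W)\cong\cE(\cD',V',W')$ if and only if $(\cD,V,W)\sim(\cD',V',W')$ or $(\cD^{\op},W,V)\sim(\cD',V',W')$;
\item[(c)] $\cE(\cD,V,B)\cong\cE(\cD',V',B')$ if and only if $(\cD,V,B)\sim(\cD',V',B')$.
\end{enumerate}
\end{proposition}

\begin{proof}
The algebra of a Hermitian datum is graded simple. The algebra of a linear datum has exactly two proper nonzero graded ideals, namely its factors. This gives (a), and with (F3) it gives (b).

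An isomorphism in (c) has the form $r\mapsto\psi_1r\psi_1^{-1}$ by (F3). The forms $B'$ and $\psi_0\circ B\circ(\psi_1^{-1}\times\psi_1^{-1})$ then define the same functionals and the same involution, so (F4) yields \eqref{sim}. Conversely, if \eqref{sim} holds, conjugation by $\psi_1$ preserves adjoints and sends $v\otimes f_u$ to $\psi_1(v)c^{-1}\otimes B'(\psi_1u,\cdot)$. It is therefore an isomorphism.
\end{proof}

\subsection{Reduction to ungraded spaces}\label{ssRed}

We now express the data through ungraded objects, extending \cite[\S\S3.3 and 3.6]{BBK}. The support $T$ of $\cD$ is a finite subgroup of $G$, and $\Delta=\cD_e$ is a division algebra. Choose $\gamma(A)\in A$ for each $A\in G/T$ and put $\tV_A=V_{\gamma(A)}$. Then $V=\bigoplus_A\tV_A\cD$, and $\tV_A\cD\cong\tV_A\otimes_\Delta\cD$.

For a linear datum, $\tW_A:=W_{\gamma(A)^{-1}}$ is a total subspace of the $\Delta$-dual of $\tV_A$, and it annihilates the other summands of $V$. Thus the datum amounts to $\cD$ and a family of dual pairs $(\tV_A,\tW_A)$ over $\Delta$.

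For a Hermitian datum, put $A^\sharp=g_0^{-1}A^{-1}$. The summand $\tV_A\cD$ is orthogonal to all summands except $\tV_{A^\sharp}\cD$. There are two cases.

If $A\ne A^\sharp$, let $\tW_A$ consist of the restrictions to $\tV_A$ of all $f_u$ with $u\in V_{g_0^{-1}\gamma(A)^{-1}}$. The map $u\mapsto f_u$ identifies $\tV_{A^\sharp}\cD$ with $\cD\otimes_\Delta\tW_A$. So the two summands, together with the form on their sum, amount to one dual pair $(\tV_A,\tW_A)$ over $\Delta$.

If $A=A^\sharp$, choose a nonzero $X_A\in\cD_{g_0\gamma(A)^2}$ with $\overline{X_A}=\eta_AX_A$, $\eta_A=\pm1$, in the way $s$ was chosen above. Define $B_A\colon\tV_A\times\tV_A\to\Delta$ by
\[
B(ud,vd')=\bar d\,X_A\,B_A(u,v)\,d'\qquad(u,v\in\tV_A,\ d,d'\in\cD).
\]
Then $B_A$ is a nondegenerate $\delta\eta_A$-Hermitian form for the involution $d\mapsto X_A^{-1}\bar dX_A$ of $\Delta$. Conversely, the same formula extends any such form to $\tV_A\cD$.

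All these dual pairs and forms can be prescribed independently, with one dual pair for each two-element set $\{A,A^\sharp\}$, provided that $V$ has infinite rank.

To express the relation $\sim$ in these terms, fix $g\in G$ and an isomorphism of graded algebras $\psi_0\colon\cD\to\cD'$. Choose nonzero elements $Y_A\in\cD'$ of degree $\gamma(gA)\gamma(A)^{-1}g^{-1}$, and define $\alpha_A\colon\Delta\to\Delta'$ by $\alpha_A(d)=Y_A^{-1}\psi_0(d)Y_A$. The formula $\theta_A(v)=\psi_1(v)Y_A$ matches the $\psi_0$-semilinear bijections $\psi_1\colon V\to V'$ of degree $g$ with the families of $\alpha_A$-semilinear bijections $\theta_A\colon\tV_A\to\tV'_{gA}$. For linear data, the condition $W'=\psi_0\circ W\circ\psi_1^{-1}$ says that, for all $A$,
\begin{equation}\label{pairs}
\tW'_{gA}=\alpha_A\circ\tW_A\circ\theta_A^{-1}.
\end{equation}

\begin{proposition}\label{pieces}
Two Hermitian data are related by $\sim$ if and only if there are $g$, $\psi_0$, a nonzero homogeneous $c\in\cD'$ and $\alpha_A$-semilinear bijections $\theta_A\colon\tV_A\to\tV'_{gA}$ with the following properties:
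\begin{equation}\label{compat}
g_0'g^2=g_0\deg c,\qquad\bar c=\delta\delta'c,\qquad\overline{\psi_0(d)}\,c=c\,\psi_0(\bar d)\quad(d\in\cD);
\end{equation}
equation \eqref{pairs} holds whenever $A\ne A^\sharp$; and, whenever $A=A^\sharp$,
\begin{equation}\label{forms}
B'_{gA}(\theta_Au,\theta_Av)=c_A\,\alpha_A(B_A(u,v)),\quad\text{where}\quad c_A=(X'_{gA})^{-1}\,\overline{Y_A}\,c\,\psi_0(X_A)Y_A.
\end{equation}
\end{proposition}

\begin{proof}
Assume \eqref{sim}. Comparing the degrees, the symmetry and the semilinearity of its two sides gives \eqref{compat}. Substituting $\theta_A(v)=\psi_1(v)Y_A$ gives \eqref{pairs} and \eqref{forms}.

Conversely, select one coset $A$ from each set $\{A,A^\sharp\}$, and define $\psi_1$ on $\tV_A\cD$ by $\psi_1(vd)=\theta_A(v)Y_A^{-1}\psi_0(d)$. If $A=A^\sharp$, then \eqref{forms} and \eqref{compat} give \eqref{sim} on this summand. If $A\ne A^\sharp$, then \eqref{pairs} yields a unique bijection $\psi_1\colon\tV_{A^\sharp}\cD\to\tV'_{gA^\sharp}\cD'$ for which \eqref{sim} holds with $u\in\tV_{A^\sharp}\cD$ and $v\in\tV_A\cD$. By \eqref{compat}, this bijection is $\psi_0$-semilinear of degree $g$, and \eqref{sim} also holds with $u$ and $v$ interchanged. For all other pairs of summands, both sides of \eqref{sim} vanish.
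\end{proof}

%----------------------------------------------------------------------
\section{Skew-symmetric elements and multiplication algebras}\label{sSkew}

For an associative algebra $\cA$ with involution, put
\[
\cK(\cA)=\{y\in\cA\mid y^*=-y\},\qquad\sk(a)=a-a^*,\qquad\frs(\cA)=\sk([\cA,\cA]).
\]
In characteristic $2$, the subspace $\sk(\cA)$ can be smaller than $\cK(\cA)$. For $a\in\cA$ and $y\in\cK(\cA)$, we have
\begin{equation}\label{skid}
\sk(a^*)=-\sk(a),\qquad\sk(ay)=ay+ya^*,\qquad[y,\sk(a)]=\sk([y,a]).
\end{equation}
In particular, $\frs(\cA)$ is an ideal of the Lie algebra $\cK(\cA)$. When we say that a subset {\em generates} $\cA$, we always mean as an associative algebra.

\subsection{The adjoint action modulo finite rank}

\begin{lemma}\label{key}
Let $\cA$ be an algebra with involution satisfying \eqref{fin}, and let $\cL$ be a Lie subalgebra of $\cK(\cA)$. Let $a=P(x_1,\ldots,x_n)$, where $x_i\in\cL$ and $P$ is a noncommutative polynomial without constant term. Then the linear map
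\[
\cL\to\cA,\qquad y\mapsto P(\ad x_1,\ldots,\ad x_n)y-\sk(ay),
\]
has finite rank. In particular, $\sk(a\cL)$ has finite-dimensional image in $\cA/\cL$.
\end{lemma}

\begin{proof}
By linearity, we may take $a=x_1\cdots x_n$. Since $[x_i,y]=x_iy+yx_i^*$, expanding the commutators gives
\[
[x_1,[x_2,\ldots,[x_n,y]\ldots]]=ay+ya^*+\sum_jb_jyc_j,
\]
where the $b_j$ and $c_j$ are, up to sign, nonempty products of the $x_i$ that do not depend on $y$. The last sum lies in the finite-dimensional space $\sum_jb_j\cA c_j$.
\end{proof}

For any Lie algebra $\cL$, let $M(\cL)$ be the subalgebra of $\End(\cL)$ generated by $\ad\cL$; no identity element is adjoined. Let $\cC(\cL)$ be its quotient by the ideal of operators of finite rank, and let $\iota\colon\cL\to\cC(\cL)$ send $x$ to the class of $\ad x$.

If $\cL$ is $G$-graded, then so is $M(\cL)$. An operator of finite rank in $M(\cL)$ has its image in a finite-dimensional graded subspace, which also contains the images of its homogeneous components. Hence these operators form a graded ideal. Thus {\em every $G$-grading on $\cL$ induces a $G$-grading on $\cC(\cL)$ for which $\iota$ preserves degrees.} Lemma \ref{key} immediately gives the following.

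\begin{corollary}\label{theta}
If, in Lemma \ref{key}, $\cL$ generates $\cA$, then $\iota$ extends to a surjective homomorphism $\cA\to\cC(\cL)$. Its kernel consists of those $a$ for which $\sk(a\cL)$ is finite-dimensional.\qed
\end{corollary}

\subsection{Lie subalgebras that generate}

\begin{theorem}\label{generation}
Let $\cE$ be admissible. Every graded Lie subalgebra $\cL\subset\cK(\cE)$ that generates $\cE$ contains $\frs(\cE)$.
\end{theorem}

\begin{proof}
We proceed in four steps.

\smallskip
{\bf Claim 1.} There is a projection $p$ such that $\cE=\cE p+\cE p\cL$.
\smallskip

Take $x$ and $p$ from Lemma \ref{fitting}, and let $q=1-p$. As a polynomial in $x^2$, the idempotent $p$ is symmetric. The operator $\ad x$ on $\cE$ is algebraic and preserves the four Peirce components relative to $p$. It is nilpotent on $q\cE q$. On $p\cE q$ and on $q\cE p$ it is the sum of an invertible operator and a commuting nilpotent one, so it is invertible there.

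Let $\cL=\cL^0\oplus\cL^1$ be the Fitting decomposition, with $\ad x$ nilpotent on $\cL^0$ and invertible on $\cL^1$. By the above, $\cL^0$ commutes with $p$, and $q\cL^1q=0$.

Consider the left ideal $N=\cE p+\cE p\cL$. For $y\in\cL^0$ and $z\in\cL$, we have $py=yp$ and $pzy=p[z,y]+ypz$. Hence $Ny\subset N$. For $y\in\cL^1$, we have $y=yp+py-pyp$, so even $\cE y\subset N$. Thus $N\cL\subset N$. Since $\cL$ generates $\cE$, the left ideal $N$ is two-sided. It contains $p$, so $N=\cE$.

\smallskip
{\bf Claim 2.} For each $a\in\cE$, the spaces $\sk(a\cE)$ and $\sk(\cE a)$ have finite-dimensional images in $\cE/\cL$.
\smallskip

Let $c_1,\ldots,c_n$ span $a\cE p$. Claim 1 gives $a\cE=a\cE p+\sum_ic_i\cL$. Now apply Lemma \ref{key} to each $c_i$. For the second space, use $\sk(\cE a)=\sk(a^*\cE)$.

\smallskip
{\bf Claim 3.} If $a,b\in\cE$ and $ba=0$, then $\sk(a\cE b)\subset\cL$.
\smallskip

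Choose a projection $f$ with $a,b\in f\cE f$, and now let $q=1-f$. By Claim 2, the subspaces
\[
X=\{z\in a\cE q\mid\sk(z)\in\cL\},\qquad Y=\{w\in q\cE b\mid\sk(w)\in\cL\}
\]
have finite codimension in $a\cE q$ and $q\cE b$, respectively. Let $z\in X$ and $w\in Y$. Then $z,w^*\in f\cE q$ and $w,z^*\in q\cE f$, while $wz=0$ because $ba=0$. Therefore
\[
\sk(zw)=\sk(zw)-\sk(wz)=[\sk(z),\sk(w)]\in\cL.
\]

Let $\lambda$ be any linear functional on $\cE$ that vanishes on $\cL$. The bilinear form $(z,w)\mapsto\lambda(\sk(zw))$ on $a\cE q\times q\cE b$ vanishes on $X\times Y$. Let $Z\subset a\cE q$ be its left radical. Then $Z\cap X$ is cut out of $X$ by finitely many linear equations, so $Z$ has finite codimension. Moreover, $Z$ is a right $q\cE q$-submodule, because $(zr)w=z(rw)$.

By Lemma \ref{projections}(b), $q\cE q$ contains infinitely many mutually orthogonal projections. One of them, say $p'$, must annihilate the finite-dimensional module $a\cE q/Z$. Then $a\cE p'\subset Z$, so $\lambda\circ\sk$ vanishes on
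\[
(a\cE p')(p'\cE b)=a(\cE p'\cE)b=a\cE b.
\]
Since $\lambda$ was arbitrary, the claim follows.

\smallskip
{\bf Claim 4.} The space $[\cE,\cE]$ lies in the sum of the subspaces $a\cE b$ with $ba=0$.
\smallskip

If $p_1,p_2$ are orthogonal projections and $z\in p_1\cE p_2$, then $p_1+z$ is idempotent. So the subalgebra generated by all idempotents contains $p_1\cE p_2$ and $p_2\cE p_1$, and hence their product $p_1\cE p_1$. By Lemma \ref{projections}, this subalgebra is $\cE$. The identity $[st,r]=[s,tr]+[t,rs]$ now shows that $[\cE,\cE]$ is spanned by commutators $[\ve,r]$ with $\ve$ idempotent. If $f$ is a projection with $\ve,r\in f\cE f$, then
\[
[\ve,r]=\ve r(f-\ve)-(f-\ve)r\ve,
\]
and both terms have the required form.

Claims 3 and 4 together prove the theorem.
\end{proof}

The next proposition is a graded, characteristic-free version, for our algebras, of Herstein's simplicity theorems \cite{Her}. Given Theorem \ref{generation}, it needs only a standard computation with three idempotents.

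\begin{proposition}\label{simple}
Let $\cE$ be admissible. Then $\frs(\cE)$ is a finitary graded simple Lie algebra. It generates $\cE$ and equals $[\sk(\cE),\sk(\cE)]$.
\end{proposition}

\begin{proof}
Let $p_1,p_2,p_3$ be mutually orthogonal projections and put $\cE_{ij}=p_i\cE p_j$. By Lemma \ref{projections}(b), $\cE_{ij}\cE_{jk}=\cE_{ik}$, so all these spaces are nonzero. For $i\ne j$, we have $\cE_{ij}=[p_i,\cE_{ij}]$, so $\sk$ embeds $\cE_{ij}$ in $\frs(\cE)$. For distinct $i,j,k$ and for $z\in\cE_{ij}$, $w\in\cE_{jk}$, direct multiplication gives
\begin{equation}\label{peirce}
\sk(z)\sk(w)=zw,\qquad[\sk(z),\sk(w)]=\sk(zw).
\end{equation}
In particular, $\frs(\cE)$ is not abelian.

Let $I$ be a nonzero graded ideal of $\frs(\cE)$, and let $y\in I$ be nonzero and homogeneous. Take any projection $p_1$ with $y\in\cE_{11}$, and choose $p_2,p_3$ as above. For $z\in\cE_{12}$, we have $\sk(yz)=[y,\sk(z)]\in I$. By \eqref{full}, $\cE y\cE=\cE$, so $\cE_{31}y\cE_{12}=\cE_{32}$. Taking commutators with $\sk(\cE_{31})$ and then with $\sk(\cE_{13})$, we see from \eqref{peirce} that $I$ contains
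\[
\sk(\cE_{32})=\sk(\cE_{23})\qquad\text{and}\qquad\sk(\cE_{12})=\sk(\cE_{21}).
\]
By \eqref{peirce} again, the associative subalgebra generated by $I$ contains $\cE_{13}$ and $\cE_{31}$, and hence $\cE_{11}$. By Lemma \ref{projections}(a), $I$ generates $\cE$. Theorem \ref{generation} now gives $I=\frs(\cE)$.

Thus $\frs(\cE)$ is graded simple and generates $\cE$. It is infinite-dimensional because $\cE$ is infinite-dimensional and locally finite. By \eqref{skid},
\[
\frs(\cE)=[\frs(\cE),\frs(\cE)]\subset[\sk(\cE),\sk(\cE)]\subset\frs(\cE).
\]
Finally, $\cE$ acts on $\cE p_1$ by left multiplications, which have finite rank by \eqref{fin}. This action is faithful by Lemma \ref{projections}.
\end{proof}

\subsection{Recovering the associative algebra}

\begin{theorem}\label{envelope}
Let $\cE$ be admissible and $\cL=\frs(\cE)$. Then $\iota$ extends to an isomorphism of graded algebras $\cE\to\cC(\cL)$. If $\cE'$ is also admissible, then every isomorphism of graded Lie algebras $\frs(\cE)\to\frs(\cE')$ extends uniquely to an isomorphism $\cE\to\cE'$ of graded algebras with involution.
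\end{theorem}

\begin{proof}
Proposition \ref{simple} and Corollary \ref{theta} give a surjective homomorphism $\cE\to\cC(\cL)$. It preserves degrees, since it does so on $\cL$. Let $0\ne a\in\cE$, choose a projection $p$ with $a\in p\cE p$, and put $q=1-p$. For $z\in p\cE q$, we have $\sk(z)=\sk([p,z])\in\cL$ and $a\sk(z)=az$. Hence $\sk(a\cL)\supset\sk(a\cE q)$.

The map $\sk$ is injective on $a\cE q\subset p\cE q$. Also, $a\cE p'\ne0$ for every projection $p'$, since $a\cE p'\cE=a\cE\ne0$. By Lemma \ref{projections}(b), $a\cE q$ is therefore infinite-dimensional. So $a$ is not in the kernel, which proves the first assertion.

An isomorphism $\psi\colon\frs(\cE)\to\frs(\cE')$ induces, by conjugation, an isomorphism $\cC(\frs(\cE))\to\cC(\frs(\cE'))$ that sends $\iota(x)$ to $\iota(\psi x)$. By the first assertion, this is an isomorphism $\cE\to\cE'$ extending $\psi$. It is unique, preserves degrees and commutes with the involutions, because the homogeneous elements of $\frs(\cE)$ are skew-symmetric and generate $\cE$.
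\end{proof}

\begin{theorem}\label{existence}
Every finitary graded simple Lie algebra $\cL$ is isomorphic, as a graded algebra, to $\frs(\cE)$ for some admissible $\cE$.
\end{theorem}

\begin{proof}
Represent $\cL$ faithfully by operators of finite rank on a vector space $U$; no grading on $U$ is assumed. The map $x\mapsto(x,-x)$ embeds $\cL$ in the Lie algebra of skew-symmetric elements of $\End(U)\times\End(U)^{\op}$ for the exchange involution. If $a,b\in\End(U)$ have finite rank, then $a\End(U)b$ is finite-dimensional. So the subalgebra generated by this copy of $\cL$ satisfies \eqref{fin}. By Corollary \ref{theta}, the graded algebra $\cC=\cC(\cL)$ satisfies \eqref{fin} as well.

We claim that $\iota\colon\cL\to\cC$ is injective. Its kernel is a graded ideal, so otherwise every $\ad x$ has finite rank. Take a homogeneous $x_0\ne0$. Its centralizer is then a subalgebra of finite codimension; let $x_1,\ldots,x_n$ be a basis of a complement. By the Poincar\'e--Birkhoff--Witt theorem, the ideal generated by $x_0$ is spanned by the elements $(\ad x_1)^{k_1}\cdots(\ad x_n)^{k_n}x_0$. These all lie in the finite-dimensional space $\FF x_0+\sum_i[x_i,\cL]$. But this ideal is graded and nonzero, so it equals $\cL$, a contradiction.

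Now embed $\cL$ in $\cC\times\cC^{\op}$ by $x\mapsto(\iota x,-\iota x)$, and let $\cA$ be the subalgebra it generates. This is a graded algebra with involution that satisfies \eqref{fin}. By Zorn's lemma, there is a $*$-invariant graded ideal $I$ maximal subject to $I\cap\cL=0$. Any larger $*$-invariant graded ideal meets $\cL$, hence contains $\cL$, hence equals $\cA$. Since $\cL$ is infinite-dimensional and not abelian, $\cE=\cA/I$ is admissible.

We may regard $\cL$ as a graded Lie subalgebra of $\cK(\cE)$ that generates $\cE$. By Theorem \ref{generation}, it contains $\frs(\cE)$, which is a nonzero graded ideal of $\cK(\cE)$. Therefore $\cL=\frs(\cE)$.
\end{proof}

%----------------------------------------------------------------------
\section{Gradings on finitary simple Lie algebras}\label{sLie}

\subsection{Arbitrary fields}

Applied with the trivial group, Theorems \ref{existence} and \ref{envelope} show that a finitary simple Lie algebra has the form $\frs(\cE)$, where $\cE$ is an ungraded admissible algebra, unique up to isomorphism. Its gradings all come from $\cE$.

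\begin{corollary}\label{transfer}
Let $\cE$ be an ungraded admissible algebra and $\cL=\frs(\cE)$. Restriction is a bijection from the $G$-gradings on the algebra with involution $\cE$ to the $G$-gradings on $\cL$. It induces a bijection between the isomorphism classes.
\end{corollary}

\begin{proof}
A grading on $\cL$ extends to $\cC(\cL)\cong\cE$. The extension is unique and is respected by $*$, since $\cL\subset\cK(\cE)$ generates $\cE$. The last claim follows from Theorem \ref{envelope}.
\end{proof}

For a linear datum and a Hermitian datum, respectively, we define the model $G$-graded Lie algebras
\begin{align*}
\fsl(\cD,V,W)&=[\cR,\cR],&&\text{where }\cR=\CF{V}{W},\\
\fsu(\cD,V,B)&=[K,K],&&\text{where }K=\operatorname{span}\{v\otimes f_u-\delta\,u\otimes f_v\mid u,v\in V\}.
\end{align*}
The first is identified with $\frs(\cE(\cD,V,W))$ by $r\mapsto(r,-r)$. The second equals $\frs(\cE(\cD,V,B))$ by Proposition \ref{simple}. We can now state our main result.

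\begin{theorem}\label{main}
Let $\FF$ be any field and $G$ any abelian group. An infinite-dimensional $G$-graded Lie algebra over $\FF$ is finitary and graded simple if and only if it is isomorphic to some $\fsl(\cD,V,W)$ or $\fsu(\cD,V,B)$.

The algebra $\fsl(\cD,V,W)$ is simple if and only if $\cD$ is simple. The algebra $\fsu(\cD,V,B)$ is simple if and only if $\cD$ has no proper nonzero ideal invariant under its involution. The models satisfying these conditions thus give all $G$-gradings on all finitary simple Lie algebras over $\FF$.

As graded algebras, no member of the first family is isomorphic to a member of the second, and
\begin{itemize}
\item $\fsl(\cD,V,W)\cong\fsl(\cD',V',W')$ if and only if $(\cD,V,W)\sim(\cD',V',W')$ or $(\cD^{\op},W,V)\sim(\cD',V',W')$;
\item $\fsu(\cD,V,B)\cong\fsu(\cD',V',B')$ if and only if $(\cD,V,B)\sim(\cD',V',B')$, that is, if and only if the conditions of Proposition \ref{pieces} hold.
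\end{itemize}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{structure}, Proposition \ref{simple} and Theorem \ref{existence}. The isomorphism criteria follow from Theorem \ref{envelope} and Proposition \ref{isoassoc}.

It remains to decide when $\cL=\frs(\cE)$ is simple. If $\cE$ is admissible as an ungraded algebra, then $\cL$ is simple by Proposition \ref{simple} for the trivial group. Conversely, if $\cL$ is simple, then $\cL\cong\frs(\cE')$ for an ungraded admissible $\cE'$. The resulting isomorphism $\cE\cong\cC(\cL)\cong\cE'$ respects the involutions, which both act as $-1$ on $\cL$. So $\cE$ is admissible as an ungraded algebra. Lemma \ref{ungraded} completes the proof.
\end{proof}

In the setting of \cite{BBK}, the Type I gradings on special linear algebras make up the first family. The Type II gradings, and all gradings on orthogonal and symplectic algebras, belong to the second. For trivial $G$ we obtain the following extension of \cite{Bar,BaSt}.

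\begin{corollary}\label{nograding}
Over any field $\FF$, the finitary simple Lie algebras are precisely the algebras $\fsl(\Delta,V,W)$ and $\fsu(\Delta,V,B)$, where $\Delta$ is a finite-dimensional division algebra. In particular, if $\FF$ is algebraically closed of characteristic $3$, then each of them is special linear, orthogonal or symplectic.\qed
\end{corollary}

\subsection{Algebraically closed fields of characteristic $2$}

Let $\FF$ be such a field, and let $B$ be a nondegenerate symmetric bilinear form on an infinite-dimensional vector space $V$. We write $\fro(V,B)$ for $\fsu(\FF,V,B)$ and put $u\wedge v=u\otimes f_v+v\otimes f_u$. In $\cE=\cE(\FF,V,B)$, the subspace $[\cE,\cE]$ is the kernel of the trace, so
\[
\fro(V,B)=\Big\{\sum_iu_i\wedge v_i\;\Big|\;\sum_iB(u_i,v_i)=0\Big\}.
\]
If $B$ is not alternating, the condition can be met by adding a term $v\wedge v=0$. In that case $\fro(V,B)$ is the span of all $u\wedge v$.

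\begin{theorem}\label{char2}
Let $\FF$ be algebraically closed of characteristic $2$, and let $\cL$ be a finitary simple Lie algebra over $\FF$ with a $G$-grading. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\cL=[\cR,\cR]$, where $\cR$ is the algebra of finite rank operators of a dual pair over $\FF$, and the grading is the restriction of a unique grading on $\cR$.
\item[(b)] $\cL\cong\fro(V,B)$, and the grading is induced by a $G$-grading on the vector space $V$ for which $B$ is homogeneous.
\end{enumerate}
Two graded algebras in \emph{(a)} are isomorphic if and only if their graded algebras $\cR$ are isomorphic or antiisomorphic. Two graded algebras in \emph{(b)} are isomorphic if and only if there is a bijective isometry $V\to V'$ that is homogeneous of some degree.
\end{theorem}

\begin{proof}
We apply Theorem \ref{main}. For a linear datum, the ungraded admissible algebra $\cE$ is not simple. By Theorem \ref{structure} for the trivial group, its factors come from dual pairs over $\FF$. They are graded ideals, so (a) holds.

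For a Hermitian datum, $\cD_e=\FF$, so the nonzero components of $\cD$ are one-dimensional. The involution acts on each by a scalar whose square is $1$, so it is the identity. Hence $\cD$ is commutative and has no proper nonzero ideals, which forces $\cD=\FF$. This gives (b).

The isomorphism criteria are those of Theorem \ref{main}. In (b), the scalar $c$ of \eqref{sim} is a square and can be absorbed in $\psi_1$.
\end{proof}

In particular, there are no Type II gradings in characteristic $2$.

\subsection{Countable case}

The algebra $\frs(\cE)$ has countable dimension exactly when $\cE$ does. A dual pair of spaces of at most countable dimension has dual bases \cite[Chapter IV]{JSR}, so it is determined by its dimension. It remains to describe the forms.

Let $B$ be a nondegenerate symmetric bilinear form on a space $V$ of at most countable dimension over a perfect field of characteristic $2$. Then $B(v,v)=\lambda(v)^2$ for a linear functional $\lambda$. Define the {\em type} of $B$ to be
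\[
k=\begin{cases}
0&\text{if }\lambda=0,\\
1&\text{if }\lambda=f_{v_0}\text{ with }\lambda(v_0)=1,\\
2&\text{if }\lambda=f_{v_0}\ne0\text{ with }\lambda(v_0)=0,\\
\infty&\text{if }\lambda\text{ is not of the form }f_{v_0}.
\end{cases}
\]
These cases are exhaustive, because $\lambda=f_{v_0}$ implies $\lambda(v_0)=\lambda(v_0)^2$. The following lemma is classical, the infinite-dimensional case being due to Kaplansky \cite{Kap}. We include the short proof.

\begin{lemma}\label{kaplansky}
If $k$ is finite, then $V$ is the orthogonal sum of a space with an orthonormal basis of size $k$ and a space with a symplectic basis. If $k=\infty$, then $V$ has an orthonormal basis. Hence $\dim V$ and $k$ determine $B$ up to isometry.
\end{lemma}

\begin{proof}
For $k=0$, split off hyperbolic planes successively, following an enumeration of a basis. For $k=1$, split off $v_0$. For $k=2$, choose $u$ with $\lambda(u)=1$ and split off the orthonormal pair $u$, $u+v_0$. In both cases, the orthogonal complement lies in $\ker\lambda$ and has type $0$.

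If $u$ is a unit vector orthogonal to a symplectic pair $x,y$, then $u+x$, $u+y$, $u+x+y$ are orthonormal. So every finite-dimensional space of nonzero type has an orthonormal basis.

Now let $k=\infty$. Let $S$ be spanned by a finite orthonormal set, and let $v\in V$. The functional $\lambda$ is nonzero on $S^\perp$, since otherwise it would equal $f_{v_0}$ for some $v_0\in S$. Choose a finite-dimensional nondegenerate subspace $S'\subset S^\perp$ with $\lambda(S')\ne0$ and $v\in S+S'$. An orthonormal basis of $S'$ extends our orthonormal set. Letting $v$ run through a basis of $V$ completes the proof.
\end{proof}

For algebraically closed $\FF$ of characteristic $2$, let $\fro_k(\infty)$ be the algebra $\fro(V,B)$ with $V$ of countably infinite dimension and $B$ of type $k$. Lemma \ref{kaplansky} and Theorem \ref{char2} with trivial $G$ give the following.

\begin{corollary}\label{five}
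Over an algebraically closed field of characteristic $2$, there are exactly five finitary simple Lie algebras of countable dimension up to isomorphism: $\Sl(\infty)$, $\fro_0(\infty)$, $\fro_1(\infty)$, $\fro_2(\infty)$ and $\fro_\infty(\infty)$.\qed
\end{corollary}

We now parametrize their gradings. By a {\em multiplicity function} we mean a function with values in $\{0,1,2,\ldots,\infty\}$ whose support is at most countable and whose sum is infinite.

By \cite[Corollaries 3.13 and 3.14]{BBK}, which hold in every characteristic, the $G$-gradings on the algebra $M_\infty(\FF)$ of finitary matrices are classified by triples $(T,\beta,\kappa)$, up to translation of $\kappa$. Here $T\subset G$ is a finite subgroup, $\beta$ is a nondegenerate alternating bicharacter on $T$, and $\kappa$ is a multiplicity function on $G/T$. The pair $(T,\beta)$ gives the support and the commutation relations of $\cD$, and $\kappa(A)=\dim\tV_A$. In characteristic $2$, the order of $T$ is odd. Denote the resulting graded Lie algebra $\Sl(\infty)$ by $\mathfrak{A}(G,T,\beta,\kappa)$.

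Next, let $g_0\in G$, and let $\kappa$ be a multiplicity function on $G$ with $\kappa(a)=\kappa(g_0^{-1}a^{-1})$ for all $a$. Let
\[
\tau\colon\{a\in G\mid g_0a^2=e\}\to\{0,1,2,\infty\}
\]
satisfy $\tau(a)\le\kappa(a)$, and $\tau(a)\equiv\kappa(a)\pmod2$ whenever $\kappa(a)$ is finite. Take a graded space $V$ with $\dim V_a=\kappa(a)$. If $g_0a^2=e$, give $V_a$ a form of type $\tau(a)$. Otherwise, pair $V_a$ with $V_{g_0^{-1}a^{-1}}$ through dual bases. This defines a symmetric form $B$ of degree $g_0$. Denote the graded Lie algebra $\fro(V,B)$ by $\mathfrak{O}(G,g_0,\kappa,\tau)$.

\begin{corollary}\label{countable2}
Let $\FF$ be algebraically closed of characteristic $2$. A finitary simple Lie algebra of countable dimension over $\FF$, with any $G$-grading, is isomorphic to some $\mathfrak{A}(G,T,\beta,\kappa)$ or $\mathfrak{O}(G,g_0,\kappa,\tau)$.

The underlying algebra of $\mathfrak{O}(G,g_0,\kappa,\tau)$ is $\fro_k(\infty)$, where $k$ is determined by $n=\sum_a\tau(a)$: we have $k=n$ if $n$ is $0$ or $\infty$, $k=1$ if $n$ is odd, and $k=2$ if $n$ is even and positive. Moreover,
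\begin{itemize}
\item $\mathfrak{A}(G,T,\beta,\kappa)\cong\mathfrak{A}(G,T',\beta',\kappa')$ if and only if $T'=T$ and there are $g\in G$ and $\epsilon\in\{1,-1\}\subset\mathbb{Z}$ such that $\beta'=\beta^{\epsilon}$ and $\kappa'(gA)=\kappa(A^{\epsilon})$ for all $A$;
\item $\mathfrak{O}(G,g_0,\kappa,\tau)\cong\mathfrak{O}(G,g_0',\kappa',\tau')$ if and only if there is $g\in G$ such that $g_0'=g_0g^{-2}$, $\kappa'(ga)=\kappa(a)$ for all $a$, and $\tau'(ga)=\tau(a)$ whenever $g_0a^2=e$.
\end{itemize}
\end{corollary}

\begin{proof}
We use Theorem \ref{char2}. In case (a), passing to the opposite algebra replaces $\beta$ by $\beta^{-1}$ and $\kappa(A)$ by $\kappa(A^{-1})$. In case (b), $V$ is the orthogonal sum of the components $V_a$ with $g_0a^2=e$ and the remaining subspaces $V_a\oplus V_{g_0^{-1}a^{-1}}$. The former are classified by Lemma \ref{kaplansky}, and the latter by $\dim V_a$. An isometry of degree $g$ translates these invariants as stated.

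Finally, as an ungraded space, $V$ is the orthogonal sum of an alternating space and a space with an orthonormal basis $\{u_i\}$ of size $n$. If $n$ is finite, then $\lambda=f_{v_0}$ with $v_0=\sum_iu_i$, and $\lambda(v_0)=n\cdot1$. If $n$ is infinite, then $\lambda(u_i)=1$ for all $i$, while each $f_v$ vanishes on almost all $u_i$. This gives the value of $k$.
\end{proof}

Over algebraically closed fields of any other characteristic, including $3$, Corollary \ref{nograding} shows that the lists in \cite[Corollaries 5.3 and 5.5]{BBK} cover all finitary simple Lie algebras of countable dimension.

\begin{remark}\label{realfinite}
In countable dimension over a real closed or finite field, the forms $B_A$ of Subsection \ref{ssRed} also have classical numerical invariants (cf. \cite{Kap}). So, once $\cD$ is given, Theorem \ref{main} is again combinatorial.

Over a real closed field, choose $X_A$ so that the involution of $\Delta$ is the identity or the standard conjugation, and so that $B_A$ is Hermitian in the case of complex conjugation. Real symmetric, complex Hermitian and quaternionic Hermitian forms are then determined by their signature $(n_+,n_-)\in\{0,1,\ldots,\infty\}^2$. Equation \eqref{forms} preserves or reverses this pair according to the sign of $c_A$. The other forms are determined by their dimension. This is the infinite-dimensional counterpart of \cite{BKR}, where the algebras $\cD$ relevant to real forms are discussed.

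Over a finite field, $B_A$ is determined by its dimension, with two exceptions. For a finite-dimensional symmetric bilinear form in odd characteristic, one also needs the discriminant. For a symmetric bilinear form in characteristic $2$, one also needs the type.
\end{remark}

\end{document}
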